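\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\A}{\mathrm{A}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[$L^\infty$ minimisers and the $\infty$-Polylaplacian]{Second Order $L^\infty$ Minimisers Need Not Solve the $\infty$-Polylaplacian}
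\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The third order equation
\[
\A^2_\infty u:=\big(\H_X(\D^2u)\big)^{\otimes3}:(\D^3u)^{\otimes2}=0
\]
has been put forward as the Euler--Lagrange equation of $\|\H(\D^2u)\|_{L^\infty}$. We prove that in every dimension $n\geq3$ it is not a necessary condition for minimality. For $\H(X)=|X|^2$, the case of the $\infty$-Polylaplacian, we construct a nowhere $C^2$ Absolute Minimiser which is not a $\mD$-solution. On every bounded domain we also find $W^{2,\infty}$ boundary data for which no minimiser at all is a $\mD$-solution. For $\H(X)=|X|^2+t(\tr X)^2$ with small $t>0$, the equation fails even for a unique minimiser. In fact, for these energies every $W^{2,\infty}$ function of two variables agrees with an Absolute Minimiser outside a set of arbitrarily small measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

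This paper is concerned with the relation between second order variational problems in $L^\infty$ and the PDE associated with them. Let $\Om\subseteq\R^n$ be a non-empty bounded open set and let $\H\geq0$ be a $C^1$ function of a symmetric $n\times n$ matrix. Katzourakis and Pryer \cite{KP} began the systematic study of the functional
\begin{equation}\label{1.1}
\E_\infty(u,\mO):=\big\|\H(\D^2u)\big\|_{L^\infty(\mO)},\qquad u\in W^{2,\infty}(\Om),\quad \mO\subseteq\Om,
\end{equation}
and of the fully nonlinear equation
\begin{equation}\label{1.2}
\A^2_\infty u:=\sum_{i,j,k,l,p,q}\big(\H_{X_{ij}}\H_{X_{kl}}\H_{X_{pq}}\big)(\D^2u)\;\D^3_{ikl}u\;\D^3_{jpq}u=0,
\end{equation}
which had been derived formally by Aronsson and Barron \cite{AB}. It is the formal limit of the Euler--Lagrange equations in $L^p$ as $p\to\infty$. For $u\in C^3$ its left hand side equals $\H_X(\D^2u):\D(\H(\D^2u))\otimes\D(\H(\D^2u))$. We shall work with the energies
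\begin{equation}\label{1.3}
\H_t(X):=|X|^2+t(\tr X)^2,\qquad t\geq0,
\end{equation}
where $|X|$ is the Euclidean norm. This family joins the two model cases of \cite{KP}: for $t=0$ equation \eqref{1.2} is the \emph{$\infty$-Polylaplacian}, and the limit of $\H_t/t$ as $t\to\infty$ gives the \emph{$\infty$-Bilaplacian}.

We write $W^{2,\infty}_0(\mO)$ for the functions in $W^{2,\infty}(\R^n)$ which vanish a.e.\ outside $\mO$, and $W^{2,\infty}_g(\Om):=g+W^{2,\infty}_0(\Om)$. This is the largest of the customary choices, and our results hold a fortiori for the others. The relevant notions of minimiser and of solution are the following.

\begin{definition}[Minimisers, cf.\ \cite{KP}]\label{d1}
A function $u\in W^{2,\infty}(\Om)$ is an \emph{Absolute Minimiser} if
\[
\E_\infty(u,\mO)\leq\E_\infty(u+\phi,\mO)\quad\text{for all }\phi\in W_0^{2,\infty}(\mO)
\]
and all open $\mO\Subset\Om$. It is a \emph{minimiser} if this holds for $\mO=\Om$.
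\end{definition}

\begin{definition}[$\mD$-solutions, cf.\ \cite{K,KP}]\label{d2}
Let $\D^{1,h}$ denote the vector of difference quotients of step $h$ in the coordinate directions. A \emph{diffuse third derivative} $\mD^3u$ of $u\in W^{2,\infty}(\Om)$ is a weak* limit of the Young measures $\delta_{\D^{1,h}\D^2u}$ along a sequence $h\to0$, taken in the one-point compactification of the space of third order tensors. Given a Borel function $\mF$, we call $u$ a \emph{$\mD$-solution} of $\mF(\D^2u,\D^3u)=0$ if
\[
\int\Phi(\X)\,\mF\big(\D^2u(x),\X\big)\,d[\mD^3u(x)](\X)=0\quad\text{for a.e.\ }x\in\Om,
\]
for every diffuse third derivative and every continuous, compactly supported $\Phi$.
\end{definition}

By compactness, diffuse third derivatives always exist. The notion is a very weak one: it requires nothing at points where the difference quotients escape to infinity.

In the scalar first order theory founded by Aronsson \cite{A}, absolute minimisers are viscosity solutions of the associated equation, with no extra regularity assumption \cite{J,BJW}. The basic question about \eqref{1.2} is whether the analogous statement holds in second order. The available evidence pointed that way. It is shown in \cite{KP} that Absolute Minimisers of class $C^3$ solve \eqref{1.2}, and that for $n=1$ the Dirichlet problem has a unique Absolute Minimiser, which is a $\mD$-solution. Katzourakis and Moser \cite{KM1,KM2} treated energies that depend on the hessian only through one elliptic operator, such as the Laplacian. For sufficiently regular boundary data they proved that the minimiser is unique, has constant energy density, is regular off a closed null set and solves the equation; see \cite{CKM1} for systems. For the full hessian, Carano, Katzourakis and Moser \cite{CKM2} recently obtained a maximum principle for the energy density of absolute minimisers. As far as we know, the necessity of \eqref{1.2} in the natural class $W^{2,\infty}$ had remained undecided. We answer the question in the negative:

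\smallskip
\noindent\emph{for $n\geq3$, equation \eqref{1.2} is not a necessary condition for minimality, and this cannot be remedied by selecting a better minimiser.}
\smallskip

The paper is organised as follows.

In Section \ref{s2} we collect three elementary tools.

In Section \ref{s3} we prove that, for $t=0$ and for small $t>0$, any $W^{2,\infty}$ function of two variables can be changed on a set of arbitrarily small measure into a function which minimises \eqref{1.1} on every bounded open subset of $\R^n$ (Theorem \ref{t1}). For $t>0$ it is the only minimiser with its boundary values. It is nowhere $C^2$, so there is no partial regularity theory for Absolute Minimisers. Moreover, an equation $\mF(\D^2u,\D^3u)=0$ which holds for all Absolute Minimisers must hold for all $C^3$ functions of two variables, and this excludes \eqref{1.2} (Corollary \ref{c1}).

In Section \ref{s4} we construct explicit unique minimisers of $\|\D^2u\|_{L^\infty}$ in the plane, with $|\D^2u|=1$ and with arbitrarily small gradient (Proposition \ref{p1}).

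In Section \ref{s5} we use them to find, for the $\infty$-Polylaplacian itself, boundary data for which \emph{no} minimiser is a $\mD$-solution (Theorem \ref{t2}, Corollary \ref{c2}). In particular, the limit of the $L^p$ minimisers is not one.

Both constructions rest on thin sets along which a second derivative of $u$ alternates rapidly between its two extreme values. Such oscillations cost little in $C^1$, and so can be inserted in many places. They are made rigid by a weight which changes sign with them and grows exponentially in a transversal direction. When $t>0$ the two directions are coupled by the trace term in \eqref{1.3}. When $t=0$ the coupling is supplied by the curvature of the lines on which the sign changes. Once the rigid sets are dense enough, they determine $u$ also where its energy density is far from maximal.

Certifying minimality by a weight which annihilates all variations is the method of \cite{KM1}, where the weight is a harmonic function. For constraints on the full hessian, dual measures carried by graphs are studied by Bo{\l}botowski and Bouchitt\'e \cite{BB}. The closest precedent known to us for the phenomenon itself is the construction of uniquely extremal quasiconformal maps with dilatation of non-constant modulus, due to Bo\v{z}in, Lakic, Markovi\'c and Mateljevi\'c \cite{BLMM}. That construction relies on approximation by holomorphic functions, which is not available here.

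Three questions are not settled by this paper: the necessity of \eqref{1.2} when $n=2$; the case of smooth boundary data, ours being only of class $W^{2,\infty}$, as in \cite{KP}; and whether for $t=0$ a counterexample can be a unique minimiser.

\section{Restrictions, flattening and diffuse derivatives}\label{s2}

Functions of class $W^{2,\infty}$ are identified with their $C^1$ representatives, and $\mL^d$ is the Lebesgue measure in $\R^d$. We shall often use that a constraint $\D^2w\in K$ a.e., with $K$ closed and convex, passes to $C^1$ limits of sequences with bounded hessians, since the hessians converge weakly*. We also fix the cut-off function
\[
\chi(y):=(1-|y|^4)_+^3,\qquad y\in\R^d.
\]
It is of class $C^2$. In the unit ball we have $1-\chi\geq|y|^4$ and $|\D\chi|+|\D^2\chi|\leq C|y|^2$, so
\begin{equation}\label{2.1}
|\D\chi|^2+|\D^2\chi|^2\leq C(1-\chi)\quad\text{on }\R^d.
\end{equation}

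\begin{lemma}[Restriction to subspaces]\label{l1}
Let $V\subseteq\R^n$ be open, let $w\in W^{2,\infty}(V)$ and let $\Pi$ be an affine subspace. Let $K$ be a closed convex set of quadratic forms on the linear space parallel to $\Pi$. Suppose that the restriction of $\D^2w(x)$ to this space lies in $K$ for a.e.\ $x\in V$. Then the hessian of $w|_\Pi$ lies in $K$ a.e.\ on $\Pi\cap V$, with respect to the Lebesgue measure of $\Pi$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l1}]
By convexity, the mollifications of $w$ satisfy the constraint at every point. Their restrictions to $\Pi$ have bounded hessians and converge to $w|_\Pi$ locally in $C^1$.
\end{proof}

\begin{lemma}[Flattening]\label{l2}
Let $\|\cdot\|$ be a norm on the symmetric $d\times d$ matrices, let $v\in W^{2,\infty}(\R^d)$ satisfy $\operatorname{ess\,sup}\|\D^2v\|<1$, and let $B\subseteq\R^d$ be a ball. Then there is $\tilde v\in W^{2,\infty}(\R^d)$ with $\operatorname{ess\,sup}\|\D^2\tilde v\|<1$, which equals $v$ outside $B$ and is affine on a smaller concentric ball.
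\end{lemma}

\begin{proof}[Proof of Lemma \ref{l2}]
Let $B$ have centre $0$ and radius $r$, and let $T$ be the first order Taylor polynomial of $v$ at $0$. Take a smooth $\zeta_0:\R\to[0,1]$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $0<\eta<1$ set
\[
\zeta(y):=\zeta_0\big(\eta\log(r/|y|)\big),\qquad \tilde v:=v-\zeta\,(v-T).
\]
We have $|y||\D\zeta|+|y|^2|\D^2\zeta|\leq C\eta$ and $|v-T|+|y||\D v-\D T|\leq C|y|^2$. Hence $\|\D^2\tilde v-(1-\zeta)\D^2v\|\leq C\eta$ a.e., and it suffices to take $\eta$ small.
\end{proof}

\begin{lemma}[$\mD$-solutions on a coincidence set]\label{l3}
Let $v\in C^3(\Om)$ and let $w\in W^{2,\infty}(\Om)$ be a $\mD$-solution of $\mF(\D^2w,\D^3w)=0$. Then $\mF(\D^2v,\D^3v)=0$ a.e.\ on the set $F:=\{w=v\}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l3}]
The derivatives of two Sobolev functions agree a.e.\ on the set where the functions agree. Applying this twice gives $\D^2w=\D^2v$ a.e.\ on $F$. Therefore
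\[
\D^{1,h}\D^2w=\D^{1,h}\D^2v\quad\text{a.e.\ on }F_h:=F\cap\bigcap_{i=1}^n(F-he^i).
\]
Translations are continuous in $L^1$, so $\mL^n(F\setminus F_h)\to0$ as $h\to0$. It follows that $\D^{1,h}\D^2w\to\D^3v$ in measure on $F$. Hence every diffuse third derivative of $w$ equals $\delta_{\D^3v}$ a.e.\ on $F$. We conclude by using in Definition \ref{d2} a sequence of functions $\Phi$ which equal $1$ on larger and larger balls.
\end{proof}

\section{Absolute Minimisers which do not solve $\A^2_\infty u=0$}\label{s3}

From now on we write points of $\R^n$ as $x=(x',z)\in\R^2\times\R^{n-2}$. A function of $x'$ alone, or of $z$ alone, is also regarded as a function on $\R^n$. The main result of this section is the following.

\begin{theorem}[Absolute Minimisers with prescribed values on a large set]\label{t1}
There is an absolute constant $t_0>0$ with the following property. Let $n\geq3$, $0\leq t\leq t_0$ and $\H=\H_t$. Let $v\in W^{2,\infty}(\R^2)$, $c>\|\H(\D^2v)\|_{L^\infty}$ and $\e>0$. Then there is $u\in W^{2,\infty}(\R^2)$ such that:

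\smallskip
\noindent\emph{(a)} $\mL^2(\{u\neq v\})<\e$ and $\|u-v\|_{W^{1,\infty}}<\e$.

\smallskip
\noindent\emph{(b)} For every non-empty bounded open set $\mO\subseteq\R^n$ and every $\phi\in W_0^{2,\infty}(\mO)$,
\[
c=\E_\infty(u,\mO)\leq\E_\infty(u+\phi,\mO).
\]

\noindent\emph{(c)} If $t>0$, the inequality in \emph{(b)} is strict unless $\phi\equiv0$.

\smallskip
\noindent\emph{(d)} There is no non-empty open set on which $u$ is of class $C^2$.
\end{theorem}

\begin{corollary}[Failure of the Euler--Lagrange equation]\label{c1}
Let $n\geq3$, $0\leq t\leq t_0$ and $\H=\H_t$.

\smallskip
\noindent\emph{(i)} There is a nowhere $C^2$ function on $\Om$ which is both a minimiser and an Absolute Minimiser, but is not a $\mD$-solution of \eqref{1.2}. If $t>0$, it is the unique minimiser with its boundary values.

\smallskip
\noindent\emph{(ii)} Suppose that every Absolute Minimiser on $\Om$ is a $\mD$-solution of an equation $\mF(\D^2u,\D^3u)=0$. Then every $v\in C^3(\R^2)$ satisfies $\mF(\D^2v,\D^3v)=0$ a.e.\ in $\Om$.
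\end{corollary}

\begin{proof}[Proof of Corollary \ref{c1}]
(i) For $v=\sin x_1$ we have $\A^2_\infty v=8(1+t)^3(v'')^3(v''')^2\neq0$ a.e. Apply Theorem \ref{t1} with $\e$ so small that $u=v$ on a subset of $\Om$ of positive measure, and use Lemma \ref{l3}.

(ii) Cut $v$ off outside a large disc, apply Theorem \ref{t1} and Lemma \ref{l3}, and let $\e\to0$.
\end{proof}

\begin{remark}
i) By (a), the class of Absolute Minimisers is not closed under $C^1$ convergence: its closure contains all $W^{2,\infty}$ functions of two variables.

ii) By (b), the essential upper limit of $\H(\D^2u)$ equals $c$ at every point, in agreement with the maximum principle of \cite{CKM2}. Nevertheless $\H(\D^2u)=\H(\D^2v)<c$ a.e.\ on $\{u=v\}$.
\end{remark}

The proof of Theorem \ref{t1} needs two lemmas. We set
\[
\gamma:=\frac{t}{1+t},\qquad \beta:=\frac{\gamma}{1+\gamma}.
\]
For a symmetric $2\times2$ matrix $X$, completing the square gives
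\begin{equation}\label{3.1}
\H_t(X)=(1+\gamma)X_{11}^2+2X_{12}^2+(1+t)(X_{22}+\gamma X_{11})^2 .
\end{equation}
Thus $\H_t(X)\leq1+\gamma$ implies $|X_{11}|\leq1$. The first lemma provides a compactly supported function which attains this bound, with alternating signs, along a closed polygon.

\begin{lemma}[An extremal closed polygon]\label{l4}
There are $t_0\in(0,1/4]$ and an integer $N\geq2$ with the following property. For each $t\in[0,t_0]$ there are a compactly supported $G\in W^{2,\infty}(\R^2)$ and a regular $2N$-gon $\Gamma$, with sides of length $2$, such that
\[
\H_t(\D^2G)\leq1+\gamma\quad\text{a.e.\ in }\R^2,
\]
and the second derivative of $G$ along consecutive sides of $\Gamma$ is alternately $+1$ and $-1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l4}]
Let $\mu:=\tan(\pi/2N)\leq1/2$, with $N$ to be chosen, and let $t_0:=\mu^2$. Then $\gamma\leq\mu^2$, and we put $\kappa:=\sqrt{\mu^2-\gamma}\in[0,\mu]$. In this proof $C$ denotes absolute constants. In coordinates $(s,y)$, consider
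\[
S:=\{|s|\leq1-\mu y\},\qquad S':=S\cap\{2\mu|y|\leq1\}.
\]
The set $S$ is a sector with apex $(0,1/\mu)$ and opening $\pi/N$. On $S'$ define
\[
\ell:=|s|-1+\mu y+\kappa|y|,\qquad P:=\frac{s^2-1}{2}+\mu y-\frac{\gamma y^2}{2}-\frac{(\ell_+)^2}{2}.
\]
On the two edges $|s|=1-\mu y$ we have $\ell=\kappa|y|$, and hence $P=0$. The function $\ell$ is affine in each quadrant, and $\ell\leq0$ on the parts of the coordinate axes which lie in $S'$. Consequently $P$ is $C^1$ and piecewise quadratic on $S'$. Since $|s|\leq3/2$ and $\ell_+\leq1/2$ there, we have
\begin{equation}\label{3.2}
|P|+|P_s|\leq C,\qquad |P_y|\leq C\mu .
\end{equation}
Moreover,
\[
\D^2P=\begin{pmatrix}1&0\\0&-\gamma\end{pmatrix}\ \text{ on }\{\ell<0\},\qquad P_{ss}=0\ \text{ and }\ |\D^2P|\leq C\mu\ \text{ on }\{\ell>0\}.
\]

Define $G:=\chi(2\mu y)P$ on $S'$ and $G:=0$ on $S\setminus S'$. Below, $\chi,\chi',\chi''$ are evaluated at $2\mu y$. On $\{\ell>0\}$, \eqref{3.2} gives $|\D^2G|\leq C\mu$, so that $\H_t(\D^2G)\leq C\mu^2$. On $\{\ell<0\}$ we have
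\[
G_{ss}=\chi,\qquad G_{sy}=2\mu\chi'P_s,\qquad G_{yy}+\gamma G_{ss}=4\mu\chi'P_y+4\mu^2\chi''P .
\]
By \eqref{3.1}, \eqref{3.2} and \eqref{2.1}, it follows that on this set
\[
\H_t(\D^2G)\leq(1+\gamma)\chi+C\mu^2(1-\chi).
\]
We now fix $N$ so large that $C\mu^2\leq1$ in both estimates. Then $\H_t(\D^2G)\leq1+\gamma$ a.e.\ on $S$.

Let $R$ be the rotation by $\pi/N$ about the apex of $S$. The sectors $R^jS$, $0\leq j<2N$, tile the plane, and we extend $G$ by $G\circ R^j:=(-1)^jG$ on $S$. Since $G$ is even in $s$, this is the odd reflection of $G$ in the edges, on which $G$ vanishes. The extension is therefore $C^1$, with compact support and bounded hessian. It satisfies the required inequality because $\H_t$ is even and invariant under rotations. Finally, $G(s,0)=(s^2-1)/2$ for $|s|\leq1$, so we may take $\Gamma:=\bigcup_jR^j([-1,1]\times\{0\})$.
\end{proof}

The second lemma is an identity on the cylinder over such a polygon.

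\begin{lemma}[A weighted identity]\label{l5}
Let $\Gamma\subseteq\R^2$ be a closed polygon with $2N$ sides of length $L$. Let $\sigma\mapsto p(\sigma)$ be a parametrisation by arclength which starts at a vertex, and set $\omega(\sigma):=\sin(\pi\sigma/L)$. Let $\phi\in W^{2,\infty}(\R^n)$ have compact support and set $f(\sigma,z):=\phi(p(\sigma),z)$. Then, for every $\alpha>0$ and for $k:=\pi/(L\sqrt\alpha)$,
\begin{equation}\label{3.3}
\int_0^{2NL}\!\!\int_{\R^{n-2}}e^{kz_1}\,\omega(\sigma)\,\big(f_{\sigma\sigma}+\alpha\Delta_zf\big)\,dz\,d\sigma=0,
\end{equation}
where $f_{\sigma\sigma}$ is computed separately on each face of $\Gamma\times\R^{n-2}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l5}]
On each face $f$ is of class $W^{2,\infty}$. We integrate by parts twice in $\sigma$. The boundary terms $\omega f_\sigma$ vanish, since $\omega=0$ at the vertices. The boundary terms $\omega'f$ cancel in pairs, since $\omega'$ and $f$ are continuous around $\Gamma$. Thus $f_{\sigma\sigma}$ can be replaced by $-(\pi/L)^2f$ in the integral. Integration by parts in $z$ replaces $\alpha\Delta_zf$ by $\alpha k^2f=(\pi/L)^2f$.
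\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By homogeneity we may assume that $c=1+\gamma$. We use the norm $\|X\|:=(\H_t(X)/c)^{1/2}$, so that $\operatorname{ess\,sup}\|\D^2v\|<1$.

\smallskip
\noindent\emph{Step 1: Construction of $u$, and proof of (a).} Let $(B_j)_{j\geq1}$ enumerate the open discs of $\R^2$ with rational centre and radius, and let $\eta_0\in(0,1)$ be small. Starting from $u_0:=v$, we define polygons $\Gamma_j$ and functions $u_j\in W^{2,\infty}(\R^2)$ with $\operatorname{ess\,sup}\|\D^2u_j\|<1$.

Given $u_{j-1}$, choose a disc $D_j\subseteq B_j$, of radius $r_j\leq2^{-j}\eta_0$, which does not meet $\Gamma_1\cup\dots\cup\Gamma_{j-1}$. This is possible because that union is closed and nowhere dense. Lemma \ref{l2}, applied in $D_j$, gives a function $\tilde u_{j-1}$ which is affine on a disc $D_j'\subseteq D_j$ with centre $a_j$. Take $G$ and $\Gamma$ from Lemma \ref{l4}, and choose $\rho_j\in(0,r_j)$ so small that $a_j+\rho_j\operatorname{supp}G\subseteq D_j'$. We set
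\[
\delta_j:=\exp(-\rho_j^{-2}),\qquad \Gamma_j:=a_j+\rho_j\Gamma,\qquad
u_j:=\tilde u_{j-1}+(1-\delta_j)\rho_j^2\,G\Big(\frac{\cdot-a_j}{\rho_j}\Big).
\]
On $D_j'$ we have $\|\D^2u_j\|\leq1-\delta_j$, and elsewhere $u_j=\tilde u_{j-1}$. This completes the induction.

The difference $u_j-u_{j-1}$ vanishes outside $D_j$ and its hessian is bounded by an absolute constant. Its $W^{1,\infty}$ norm is thus at most $Cr_j$. Hence $u_j$ converges in $C^1$ to some $u\in W^{2,\infty}(\R^2)$, with
\begin{equation}\label{3.4}
\H_t(\D^2u)\leq c\quad\text{a.e.}
\end{equation}
Since $u=v$ outside $\bigcup_jD_j$, (a) holds if $\eta_0$ is small.

The later steps do not alter the values on $\Gamma_j$. Let $\omega_j$ be the function of Lemma \ref{l5} for $\Gamma_j$, whose sides have length $L=2\rho_j$. With a suitable choice of the initial vertex,
\begin{equation}\label{3.5}
u_{\sigma\sigma}=(1-\delta_j)\sgn\omega_j\quad\text{on the sides of }\Gamma_j .
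\end{equation}
Note also that $\rho_j\to0$, $\delta_j\to0$, and that
\begin{equation}\label{3.6}
\text{every disc of $\R^2$ contains $\Gamma_j$ for infinitely many $j$.}
\end{equation}

\noindent\emph{Step 2: The energy of $u$.} Let $\tau,\nu$ be an orthonormal basis of $\R^2$. Let $X$ be a symmetric $n\times n$ matrix, and $Z$ its block in the variables $z$. Minimising with respect to $X_{\nu\nu}$ and then completing the square, we get
\begin{equation}\label{3.7}
\begin{split}
\H_t(X)&\geq X_{\tau\tau}^2+|Z|^2+X_{\nu\nu}^2+t(X_{\tau\tau}+\tr Z+X_{\nu\nu})^2\\
&\geq X_{\tau\tau}^2+|Z|^2+\gamma(X_{\tau\tau}+\tr Z)^2\\
&\geq c\,(X_{\tau\tau}+\beta\tr Z)^2+|Z|^2 .
\end{split}
\end{equation}
The last expression is convex, and involves only the restriction of $X$ to $\R\tau\times\R^{n-2}$. By Lemma \ref{l1}, for every open set $V$ and every $w\in W^{2,\infty}(V)$,
\begin{equation}\label{3.8}
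c\,(w_{\sigma\sigma}+\beta\Delta_zw)^2+|\D_z^2w|^2\leq\E_\infty(w,V)\quad\text{a.e.\ on }V\cap(\Gamma_j\times\R^{n-2}).
\end{equation}
By \eqref{3.6}, a non-empty open set $\mO$ meets $\Gamma_j\times\R^{n-2}$ for infinitely many $j$. For these $j$, \eqref{3.5} and \eqref{3.8} give $\E_\infty(u,\mO)\geq c(1-\delta_j)^2$. Together with \eqref{3.4}, this shows that $\E_\infty(u,\mO)=c$.

\smallskip
\noindent\emph{Step 3: Proof of (b) and (c) when $t>0$.} Suppose that $\phi\in W_0^{2,\infty}(\mO)$ and $\E_\infty(u+\phi,\mO)\leq c$. We show that $\phi\equiv0$. By \eqref{3.4}, the function $w:=u+\phi$ satisfies $\E_\infty(w,\R^n)\leq c$. Fix $j$, and let $f$ be the restriction of $\phi$ to $\Gamma_j\times\R^{n-2}$. By \eqref{3.5},
\[
\xi:=\sgn\omega_j\,(w_{\sigma\sigma}+\beta\Delta_zw)=1-\delta_j+\sgn\omega_j\,(f_{\sigma\sigma}+\beta\Delta_zf).
\]
Since $c\leq2$, \eqref{3.8} yields $\xi\leq\frac12(1+\xi^2)\leq1-\frac14|\D_z^2f|^2$. In other words,
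\begin{equation}\label{3.9}
\sgn\omega_j\,(f_{\sigma\sigma}+\beta\Delta_zf)+\tfrac14|\D_z^2f|^2\leq\delta_j\quad\text{a.e.}
\end{equation}
Choose a cube $Q=(-M,M)^{n-2}$ with $\operatorname{supp}\phi\subseteq\R^2\times Q$, and let $k_j:=\pi/(2\rho_j\sqrt\beta)$. We multiply \eqref{3.9} by $|\omega_j|e^{k_jz_1}$ and integrate over $\Gamma_j\times Q$. The first term disappears, by Lemma \ref{l5} with $\alpha=\beta$. Using the Poincar\'e inequality in $Q$, we obtain
\[
\int_{\Gamma_j}|\omega_j|\int_Qf^2\,dz\,d\sigma\leq C\int_{\Gamma_j}|\omega_j|\int_Q|\D_z^2f|^2\,dz\,d\sigma\leq C\delta_je^{2k_jM}\int_{\Gamma_j}|\omega_j|\,d\sigma,
\]
with constants depending only on $M$ and $n$. Hence there is a point $p_j\in\Gamma_j$ such that
\[
\int_Q\phi(p_j,z)^2\,dz\leq C\exp\Big(-\frac1{\rho_j^2}+\frac{\pi M}{\rho_j\sqrt\beta}\Big).
\]
The right hand side tends to $0$ as $j\to\infty$. By \eqref{3.6}, every point of $\R^2$ is the limit of a subsequence of $(p_j)$. As $\phi$ is continuous, we conclude that $\phi\equiv0$.

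\smallskip
\noindent\emph{Step 4: Proof of (b) when $t=0$.} Now $c=1$. Suppose, for a contradiction, that $\phi\in W_0^{2,\infty}(\mO)$ and
\[
|\D^2(u+\phi)|\leq1-\eta\quad\text{a.e.\ in }\mO,\qquad\text{for some }\eta\in(0,1).
\]
The open set $\{\D\phi\neq0\}$ is contained in $\mO$ up to a null set. After adding it to $\mO$, we may assume that $\D\phi=0$ everywhere outside $\mO$.

Choose $j$ such that $\delta_j<\eta/2$ and $\Sigma:=\Gamma_j\times\R^{n-2}$ meets $\mO$, and let $f$ be the restriction of $\phi$ to $\Sigma$. By Lemma \ref{l1} and \eqref{3.5}, a.e.\ on $\Sigma\cap\mO$ we have
\[
\sgn\omega_j\,f_{\sigma\sigma}\leq(1-\eta)-(1-\delta_j)<-\frac\eta2,\qquad|\Delta_zf|\leq n .
\]
On $\Sigma\setminus\mO$ the first derivatives of $f$ vanish. They are Lipschitz on each face, so the second derivatives of $f$ vanish a.e.\ on this set. Take $\alpha:=\eta/(4n)$ in Lemma \ref{l5}. The integrand in \eqref{3.3} is then negative a.e.\ on $\Sigma\cap\mO$, which has positive measure in $\Sigma$, and zero a.e.\ on the rest of $\Sigma$. This contradicts \eqref{3.3}.

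\smallskip
\noindent\emph{Step 5: Proof of (d).} Suppose that $u$ is $C^2$ on some disc. By \eqref{3.6}, this disc contains a polygon $\Gamma_j$ with $\delta_j<1/10$. Let $X$ be the hessian of $u$ at one of its vertices, and let $\tau,\tau'$ be the unit tangents of the two adjacent sides. By \eqref{3.5} and \eqref{3.4},
\[
\tfrac95<2(1-\delta_j)=|X:(\tau\otimes\tau-\tau'\otimes\tau')|\leq\sqrt2\,|X|\leq\sqrt{2c}\leq\sqrt{5/2},
\]
which is false. The proof is complete.
\end{proof}

\section{Explicit planar minimisers with small gradient}\label{s4}

For $t=0$ we have not shown that the minimiser of Theorem \ref{t1} is unique, so another minimiser with the same data might still solve \eqref{1.2}. To exclude this possibility we need a construction which is exactly rigid for the Euclidean norm. It is provided by radial functions.

\begin{proposition}[Rigid radial oscillations]\label{p1}
For every $b\in(0,1/2]$ there is a radial function $\Psi\in W^{2,\infty}_{\mathrm{loc}}(\R^2)$ such that
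\[
|\D^2\Psi|=1\ \text{ a.e.},\qquad|\D\Psi(x')|\leq b|x'|,\qquad|\Psi(x')|\leq b|x'|^2,
\]
and with the following property. If $\phi\in W^{2,\infty}(\R^2)$ has compact support in the half-plane $\{x_1>0\}$ and $|\D^2(\Psi+\phi)|\leq1$ a.e., then $\phi\equiv0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p1}]
We use polar coordinates $(r,\theta)$ and write $\xi:=\log r$. A dot denotes differentiation in $\xi$.

\smallskip
\noindent\emph{Step 1: The function.} Let $q$ solve
\[
\dot q=\sqrt{1-q^2}-q,\qquad q(0)=-b .
\]
The right hand side exceeds $1/3$ as long as $|q|\leq1/2$. Hence $q$ increases to the value $b$ at some $\xi=T>0$. We extend $q$ from $[0,T]$ to a Lipschitz function on $\R$ by the rule $q(\xi+T)=-q(\xi)$. Then $|q|\leq b$, and
\[
m:=\dot q+q=(-1)^j\sqrt{1-q^2}\quad\text{on }(jT,(j+1)T),\quad j\in\mathbb Z.
\]
We define
\[
\Psi:=\int_0^r\rho\,q(\log\rho)\,d\rho .
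\]
In the polar frame $\D^2\Psi$ is diagonal, with entries $\Psi_{rr}=m$ and $\Psi_r/r=q$. Thus $|\D^2\Psi|^2=m^2+q^2=1$, and the bounds on $\Psi$ and $\D\Psi$ are clear.

The quotient $a:=q/m$ is bounded and $T$-periodic. On $(0,T)$ it is smooth up to the endpoints, and it is positive near $T$. Set
\[
W(\xi):=\exp\int_0^\xi(a-1).
\]
In the polar frame, the diagonal entries of $\D^2\phi$ are $r^{-2}(\phi_{\xi\xi}-\phi_\xi)$ and $r^{-2}(\phi_\xi+\phi_{\theta\theta})$. Therefore
\begin{equation}\label{4.1}
\D^2\Psi:\D^2\phi=\frac{m}{r^2W}\Big[(W\phi_\xi)_\xi+Wa\,\phi_{\theta\theta}\Big].
\end{equation}

\noindent\emph{Step 2: The weight.} Consider the problem
\[
\max\Big\{\int_0^TWa\,Y^2\,d\xi\ :\ Y\in W_0^{1,2}(0,T),\ \int_0^TW\dot Y^2\,d\xi\leq1\Big\}.
\]
The maximum is attained, by compactness. It is positive, since $a>0$ on a subinterval, and we denote it by $K^{-2}$. Replacing a maximiser $Y$ by $|Y|$, we may assume that $Y\geq0$. It solves
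\begin{equation}\label{4.2}
\ddot Y+(a-1)\dot Y+K^2aY=0,\qquad\text{that is,}\qquad(W\dot Y)^{\textstyle\cdot}+K^2WaY=0 .
\end{equation}
By uniqueness for the initial value problem, $Y>0$ on $(0,T)$ and $\dot Y(0)>0>\dot Y(T)$. We extend $Y$ to $\R$ by the rule
\[
Y(\xi+T)=\frac{\dot Y(T)}{\dot Y(0)}\,Y(\xi).
\]
The extension is $C^1$ and belongs to $W^{2,\infty}_{\mathrm{loc}}(\R)$. It solves \eqref{4.2} a.e.\ on $\R$, because $a$ is $T$-periodic. The factor $\dot Y(T)/\dot Y(0)$ is negative, so $Y$ has the same sign as $m$ on every interval $(jT,(j+1)T)$. Consequently
\[
\lambda:=e^{K\theta}\,\frac{WY}{m},\qquad|\theta|<\frac\pi2,
\]
is locally bounded and a.e.\ positive in the half-plane $\{x_1>0\}$.

\smallskip
\noindent\emph{Step 3: Rigidity.} Let $\phi$ be as in the statement. We use \eqref{4.1} and $dx'=r^2d\xi\,d\theta$, integrate by parts, and apply \eqref{4.2}:
\[
\begin{split}
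\int\lambda\,\D^2\Psi:\D^2\phi\,dx'&=\iint e^{K\theta}Y\Big[(W\phi_\xi)_\xi+Wa\,\phi_{\theta\theta}\Big]d\xi\,d\theta\\
&=\iint e^{K\theta}\phi\Big[(W\dot Y)^{\textstyle\cdot}+K^2WaY\Big]d\xi\,d\theta=0 .
\end{split}
\]
Since $|\D^2\Psi|=1$, the hypothesis on $\phi$ says that $2\,\D^2\Psi:\D^2\phi+|\D^2\phi|^2\leq0$ a.e. Multiplying by $\lambda$ and integrating, we find $\int\lambda|\D^2\phi|^2\leq0$. Hence $\phi\equiv0$.
\end{proof}

\section{Non-existence of minimising $\mD$-solutions to the Dirichlet problem}\label{s5}

We now place the functions of Proposition \ref{p1} on a family of parallel planes which accumulate at a set of large measure. This determines all minimisers on that set.

\begin{theorem}[Prescribing all minimisers on a large set]\label{t2}
Let $n\geq3$, let $\Om\subseteq\R^n$ be a non-empty bounded open set and let $\H(X)=|X|^2$. Let $v\in W^{2,\infty}(\R^{n-2})$, $c>\|\D^2v\|^2_{L^\infty}$ and $\e>0$. Then there are a function $g\in W^{2,\infty}(\Om)$ and a closed set $F\subseteq\R^{n-2}$, with $\mL^{n-2}(\R^{n-2}\setminus F)<\e$, such that:

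\smallskip
\noindent\emph{(a)} The minimum of $\E_\infty(\cdot,\Om)$ over $W_g^{2,\infty}(\Om)$ equals $c$, and is attained at $g$.

\smallskip
\noindent\emph{(b)} Every minimiser $w\in W_g^{2,\infty}(\Om)$ satisfies
\[
w(x',z)=v(z)\quad\text{for all }(x',z)\in\Om\text{ with }z\in F.
\]
\end{theorem}

\begin{corollary}[No minimiser solves the $\infty$-Polylaplacian]\label{c2}
Let $n\geq3$ and $\H(X)=|X|^2$. For every non-empty bounded open set $\Om\subseteq\R^n$ there is $g\in W^{2,\infty}(\Om)$ such that no minimiser of $\E_\infty(\cdot,\Om)$ in $W_g^{2,\infty}(\Om)$ is a $\mD$-solution of
\[
(\D^2u)^{\otimes3}:(\D^3u)^{\otimes2}=0 .
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{c2}]
Apply Theorem \ref{t2} to $v=\sin z_1$, with $\e$ so small that $\Om\cap(\R^2\times F)$ has positive measure. Since $\A^2_\infty v\neq0$ a.e., Lemma \ref{l3} gives the result.
\end{proof}

\begin{remark}
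The Dirichlet problem for \eqref{1.2} has $\mD$-solutions at all sufficiently high energy levels \cite[Section 7]{KP}, and it has minimisers, obtained as limits of $L^p$ approximations \cite[Section 5]{KP}. For the data of Corollary \ref{c2} the minimisers and the $\mD$-solutions form disjoint sets. The corollary therefore applies to every notion of optimality which includes minimality on $\Om$ itself, such as the version of absolute minimality used in \cite{KM1,CKM2}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t2}]
By homogeneity we may assume that $c=1$. After a translation in $x'$, we may also assume that $\overline\Om\subseteq D\times\R^{n-2}$, where $D$ is an open disc whose closure lies in $\{x_1>0\}$.

\smallskip
\noindent\emph{Step 1: The planes.} We choose open balls $B_j\subseteq\R^{n-2}$, $j\geq1$, with centres $z^j$ and radii $r_j\leq2^{-j}$, such that
\[
\text{the }\overline{B_j}\text{ are pairwise disjoint},\qquad\bigcup_jB_j\text{ is dense},\qquad\sum_j\mL^{n-2}(B_j)<\e,
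\]
and such that the plane $\{z=z^1\}$ meets $\Om$. To do so, choose $B_1$ first and then run through a countable base of open sets. Whenever the current set is not covered by the closed balls already chosen, place a sufficiently small new ball in the uncovered part.

Let $F$ be the set of accumulation points of the sequence $(z^j)$. It is closed and meets none of the balls $B_j$. If $z$ lies in none of the closed balls $\overline{B_j}$, then by density every neighbourhood of $z$ meets infinitely many of them. Since $r_j\to0$, it follows that $z\in F$. Hence $\mL^{n-2}(\R^{n-2}\setminus F)<\e$.

\smallskip
\noindent\emph{Step 2: The boundary data.} Apply Lemma \ref{l2} to $v$ in $B_j$. This gives a function $v_j$ with $|\D^2v_j|<1$, which equals $v$ outside $B_j$ and is affine on a ball $B_j'\subseteq B_j$ with centre $z^j$ and radius $\rho_j<1$. Let $\Psi_j$ be the function of Proposition \ref{p1} for a parameter $b_j$ to be chosen. On $D\times\R^{n-2}$ we define
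\[
h_j(x',z):=\chi\Big(\frac{z-z^j}{\rho_j}\Big)\Psi_j(x').
\]
This function vanishes for $z\notin B_j'$. With $\chi$ and its derivatives evaluated at $(z-z^j)/\rho_j$, \eqref{2.1} gives
\[
\begin{split}
|\D^2h_j|^2&=\chi^2|\D^2\Psi_j|^2+2\rho_j^{-2}|\D\chi|^2|\D\Psi_j|^2+\rho_j^{-4}|\D^2\chi|^2\Psi_j^2\\
&\leq\chi+Cb_j^2\rho_j^{-4}(1-\chi),
\end{split}
\]
where $C$ depends only on $n$ and $D$. We choose $b_j$ so small that $Cb_j^2\rho_j^{-4}\leq1$. Then $|\D^2h_j|\leq1$. Now set
\[
g:=v+\sum_{j=1}^\infty\big(v_j-v+h_j\big)\quad\text{on }D\times\R^{n-2}.
\]
The $j$th term vanishes for $z\notin B_j$, and the balls are disjoint. The hessian of a partial sum is therefore a.e.\ equal to one of $\D^2v$, $\D^2v_j$ or $\D^2h_j$, and has norm at most $1$. The $j$th term has $W^{1,\infty}$ norm at most $Cr_j$, so the series converges in $C^1$. Thus $g\in W^{2,\infty}(D\times\R^{n-2})$, and
\begin{equation}\label{5.1}
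|\D^2g|\leq1\ \text{ a.e.},\qquad g(\cdot,z^j)=\Psi_j+v_j(z^j),\qquad g=v\ \text{ on }D\times F .
\end{equation}

\noindent\emph{Step 3: Conclusion.} Let $w=g+\phi$, with $\phi\in W_0^{2,\infty}(\Om)$, satisfy $\E_\infty(w,\Om)\leq1$. By \eqref{5.1}, we have $|\D^2w|\leq1$ a.e.\ in the whole of $D\times\R^{n-2}$. Lemma \ref{l1}, applied to the plane $\{z=z^j\}$, shows that
\[
\big|\D^2_{x'}\big(\Psi_j+\phi(\cdot,z^j)\big)\big|\leq1\quad\text{a.e.\ in }D.
\]
The function $\phi(\cdot,z^j)$ has compact support in $D$, so this inequality holds a.e.\ in $\R^2$. By Proposition \ref{p1}, $\phi(\cdot,z^j)\equiv0$ for every $j$. By continuity $\phi=0$ on $\R^2\times F$, and hence $w=g=v$ on $D\times F$.

Moreover, $w$ differs from $\Psi_1$ by a constant on the plane $\{z=z^1\}$, which meets $\Om$. Since $|\D^2\Psi_1|=1$ a.e., Lemma \ref{l1} gives $\E_\infty(w,\Om)\geq1$. So no competitor has energy less than $1$, while $g$ has energy at most $1$. This proves (a). The minimisers are then exactly the functions $w$ just considered, and (b) follows.
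\end{proof}

\end{document}
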